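\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{strategy}[theorem]{Strategy}
\newtheorem{example}[theorem]{Example}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\mfo}{\mathfrak o}
\newcommand{\Mfo}{\mathcal O}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\bF}{\mathbf F}
\newcommand{\fS}{\mathfrak S}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Mass}{Mass}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\disc}{disc}
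\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\spe}{sp}

\begin{document}

\title[Balanced pairs and determinantal representations]
{Balanced pairs of ideals and determinantal representations of binary forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be an irreducible integral binary form of degree $n$. The orbits of pairs of integral $n\times n$ matrices with $\det(Ax+By)=f$ correspond to balanced pairs of ideals of an order $R_f$. We give an Euler product for the mass of these orbits, in every degree and with no Gorenstein hypothesis. In degree three it is a closed formula for every order. We then prove an asymptotic formula for the number of such pairs of norm at most $T$. It holds as soon as $T/\|f\|^{1/n}\to\infty$, uniformly over all $f$ whose field has no quadratic subfield. Hence each of these forms has a determinantal representation with entries of the optimal size $O_n(\|f\|^{1/n})$. At this critical scale, the representations of the multiples $mg$ of a fixed form obey the expected asymptotic law if and only if the number of prime factors of $m$ tends to infinity.
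\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $f\in\Z[x,y]$ be a binary form of degree $n\ge2$ which is irreducible over $\Q$, and let $E=\Q(\theta)$ with $f(\theta,1)=0$. The functions on the subscheme $f=0$ of $\mathbb P^1_\Z$ form an order $R_f$ of $E$, of discriminant $\disc f$. A \emph{box} is a pair $v=(A,B)$ of $n\times n$ matrices, and we put
\[
V_f=\{(A,B):\det(Ax+By)=f\}.
\]
The group $\Gamma=\{(h,h')\in\GL_n(\Z)^2:\det h=\det h'\}$ acts on $V_f(\Z)$ by $(A,B)\mapsto(h'Ah^{-1},h'Bh^{-1})$. By work of Bhargava \cite{Bha} for $n=3$ and of Wood \cite[Theorem 1.2]{Wood} in general, its orbits are the classes of balanced pairs of $R_f$-ideals. Each stabilizer $\Gamma_v$ is a subgroup of finite index in $\Mfo_E^\times$. The volume of the groupoid of balanced pairs is therefore measured by
\[
\Mass(f)=\sum_{v\in\Gamma\backslash V_f(\Z)}[\Mfo_E^\times:\Gamma_v].
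\]

Write $f=mg$ with $m\ge1$ and $g$ primitive. If $m=1$, then $R_f$ is Gorenstein and the orbits form its ideal class monoid. For $n=3$, Cho, Hong and Lee \cite{CHL} count the genera in this monoid. If $m>1$ and $n\ge3$, then $R_f=\Z+mR_g$ is not Gorenstein. They leave the orbit problem open in this case, and name its groupoid volume as a subject for later work \cite[Section 1.4.3 and Remark 7.4]{CHL}.

One prime already shows what changes. Let $f=pg$, where $p\nmid\disc g$ is inert in $E$, and consider the local ideals which generate the maximal order at $p$. For $n=3$ there are $1+2(p^2+p+1)$ of them, and they belong to $3(p^2+p+1)$ balanced pairs, because the maximal order has $p^2+p+1$ partners. For $n\ge4$ there are at least $p^{\lfloor n^2/4\rfloor}$ ideals, while our formula gives only about $np^{n-1}$ pairs. So for large $p$ most ideals have no partner.

We compute $\Mass(f)$ in every degree. We then show that it governs the number of boxes of any given size, down to the smallest scale at which boxes can exist.

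\subsection{Main results}

For a prime $p$, put $R_p=R_g\otimes\Z_p$ and $\Mfo_p=\Mfo_E\otimes\Z_p$. The only input in the mass formula is the following invariant of the Gorenstein order $R_p$:
\begin{equation}\label{eq:F}
\bF_{R_p}=\sum_{I}\ \sum_{pI=I_0\subset I_1\subset\cdots}\ \prod_{j\ge1}z_j^{\ell(I_j/I_{j-1})}.
\end{equation}
Here $I$ runs over the fractional $R_p$-ideals with $\Mfo_pI=\Mfo_p$, the $I_j$ are $R_p$-ideals with $I_j=I$ for large $j$, and $\ell$ is the length over $\Z_p$. This is a symmetric function of degree $n$. Let $\mathsf p_d=\sum_jz_j^d$ and $(a;q)_d=\prod_{i=0}^{d-1}(1-aq^i)$. Define rational functions $P_d(q;t)$ by
\begin{equation}\label{eq:P}
\sum_{d\ge1}\frac{P_d(q;t)}{1-q^d}\,\frac{w^d}{d}=\log\sum_{d\ge0}\frac{w^d}{(q;q)_d\,(t;q^{-1})_d}.
\end{equation}
The series under the logarithm is a Hahn--Exton Bessel series in the base $q^{-1}$. Let $\spe_q$ be the ring homomorphism on symmetric functions which sends $\mathsf p_d$ to $P_d(q;t)$.

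\begin{theorem}[Mass formula; proved in Section \ref{sec:local}]\label{thm:mass}
Let $h_E$ be the class number of $E$, and let $[t^k]$ denote the coefficient of $t^k$. Then
\[
\Mass(mg)=h_E\,m^{n-1}\prod_p\,[t^{\ord_pm}]\,\spe_p(\bF_{R_p}).
\]
\end{theorem}

Next let $\|f\|$ be the largest absolute value of a coefficient of $f$, let $\|v\|$ be the Euclidean norm of a box, and put
\[
N_f(T)=\#\{v\in V_f(\Z):\|v\|\le T\}.
\]
Let $D_E$ be the absolute value of the discriminant of $E$, and let $\kappa_E$ be the residue of $\zeta_E$ at $1$. Set
\[
\fS(f)=\frac{\kappa_E}{\zeta(2)^2\cdots\zeta(n)^2}\cdot\frac{\Mass(f)}{h_E\,[\Mfo_E:R_f]},\qquad
c_n=\frac{2^{n-1}\pi^{n^2}}{(n-1)!\,\bigl(\frac{n^2-n}{2}\bigr)!\,\prod_{j=1}^n\Gamma(j/2)^2}.
\]
Call $E$ \emph{$c$-admissible} if $\zeta_E$ has no zero with $|s-1|<c/\log D_E$. Every field is $c$-admissible for some $c>0$. By Stark \cite[Lemmas 3 and 8]{Stark}, a zero with $|s-1|<(4\,n!\log D_E)^{-1}$ is a real zero of the zeta function of a quadratic subfield of $E$. Hence all fields of degree $n$ without a quadratic subfield are $c$-admissible with $c=1/(4\,n!)$. This includes all fields of odd degree.

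\begin{theorem}[Uniform count; proved in Section \ref{sec:count}]\label{thm:count}
Fix $n\ge2$ and $c>0$. As $T^n/\|f\|\to\infty$,
\[
N_f(T)\sim c_n\,\fS(f)\,T^{n^2-n}\Bigl(\log\frac{T^n}{\|f\|}\Bigr)^{n-1},
\]
uniformly over the irreducible forms $f$ of degree $n$ whose field is $c$-admissible.
\end{theorem}

No condition is placed on the signature, the content or the discriminant of $f$. The range is optimal, since $\|f\|\ll_n\|v\|^n$ for all $v\in V_f(\R)$. Because $\fS(f)>0$, the theorem has the following consequence.

\begin{corollary}\label{cor:small}
For each $n$ there is a constant $C_n$ with the following property. Every irreducible integral binary form $f$ of degree $n$ whose field has no quadratic subfield equals $\det(Ax+By)$ for some integral matrices $A,B$ with entries at most $C_n\|f\|^{1/n}$ in absolute value.
\end{corollary}

At the critical scale $T^n\asymp\|f\|$ the answer depends on the arithmetic of $f$. Let $\omega_f=dA\,dB/df_0\cdots df_n$ be the Leray measure on $V_f(\R)$, where the $f_i$ are the coefficients of the determinant form. Let $\Omega(m)$ be the number of prime factors of $m$, with multiplicity.

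\begin{theorem}[Critical scale; proved in Section \ref{sec:count}]\label{thm:linnik}
Let $g$ be primitive and irreducible, and let $m_i\to\infty$. Then
\begin{equation}\label{eq:linnik}
\frac{1}{\fS(m_ig)\,m_i^{n-1}}\sum_{v\in V_{m_ig}(\Z)}\varphi(m_i^{-1/n}v)\longrightarrow\int\varphi\,d\omega_g
\end{equation}
holds for all $\varphi\in C_c(V_g(\R))$ if and only if $\Omega(m_i)\to\infty$.
\end{theorem}

\subsection{Key ingredients: local homogeneity and separation of the two ideals}

\subsubsection{The local formula}
A local mass is an orbital integral of an explicit spherical function. By a theorem of He and Nie, such an integral at a compact element is a linear combination of unipotent orbital integrals, with coefficients determined by $\bF_{R_p}$. For the function which arises from boxes, the unipotent integrals are simple products. No enumeration of overorders is needed.

\subsubsection{The global count}
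The real orbit of a box gives a compact torus orbit in the product of two spaces of lattices. We do not need such an orbit to be equidistributed. Once the first lattice is fixed, the second runs over a full Hecke orbit at the finite places, and over a full norm ball at the real place. The local formulas show that this Hecke orbit or ball is usually large. The second lattice then becomes equidistributed and independent of the first, provided that the torus orbits do not escape to infinity. Admissibility is used only to exclude this escape.

\subsection{Application to Bhargava's $2\times3\times3$ cubes}
Every order in a cubic field is some $R_f$. Corollary \ref{cor:cubic} evaluates all the local factors in degree three, in every residue characteristic. Thus the groupoid volume of the fixed-ring problem has a closed formula for every cubic order. Theorem \ref{thm:count} and Corollary \ref{cor:small} apply to all irreducible binary cubic forms.

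\subsection{Earlier work and further directions}

\subsubsection{Orbital integrals}
The function \eqref{eq:F} is the master symmetric function of Kivinen and Tsai \cite{KT}, who compute it in the tamely ramified case. The passage to unipotent integrals and the scaling law of Theorem \ref{thm:local}.(2) go back to Waldspurger \cite{Wal}. We include short proofs based on \cite{HN}, so that no residue characteristic is excluded. What we add locally is the reduction of the problem of balanced pairs to these integrals, and the evaluation \eqref{eq:P}.

\subsubsection{Counting matrices}
Eskin, Mozes and Shah \cite{EMS} count single integral matrices with a fixed irreducible characteristic polynomial, and Jeon and Lee \cite{JL} express the constant through orbital integrals. Recent work on that problem includes \cite{BGS,Hab,LSZ}. The passage from equidistribution to counting is that of \cite{DRS,EM}. The control of escape of mass by ideal counts follows Hecke and \cite{ELMV}, where packets of cubic torus orbits are treated. Equidistribution without escape of mass for totally real fields of prime degree at least five is announced in \cite{OAI}. We use neither of these equidistribution theorems. The analytic inputs to Section \ref{sec:escape} are classical, and we claim no priority for combining them.

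\subsubsection{What remains open}
Theorem \ref{thm:mass} is a weighted count. We do not obtain the unweighted number of genera of boxes when $m>1$. Theorem \ref{thm:count} has no explicit error term, and it is not uniform over fields with a Landau--Siegel zero, should such fields exist. Theorem \ref{thm:linnik} treats the critical scale only along the multiples of one form.

\vspace{0.5em}\noindent\textbf{Organization.} Section \ref{sec:global} reduces the mass to local counts. Sections \ref{sec:prelim} and \ref{sec:local} evaluate them, and Section \ref{sec:real} treats the real place. Section \ref{sec:escape} proves non-escape of mass. Section \ref{sec:count} proves Theorems \ref{thm:count} and \ref{thm:linnik}.

\section{Global strategy and balanced pairs}\label{sec:global}

\begin{itemize}
\item We keep the notation $f=mg$, $E$, $\theta$ of the introduction.
\item The coefficients of $x^n$ in $f$ and $g$ are $f_0$ and $g_0$.
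\item A lattice always has full rank.
\end{itemize}
It is convenient to replace one ideal of a balanced pair by its dual.

\begin{definition}\label{def:pair}
A \emph{pair} consists of lattices $L,L'\subset E$ with $L+\theta L\subset L'$. Its \emph{content} is $[L':L]/|g_0|$, and its \emph{excess} is $[L':L+\theta L]$. Let $\mathcal P_f$ be the set of pairs of content $m$.
\end{definition}

Choose bases of $L$ and $L'$, and let $A,B$ be the matrices of $1,-\theta:L\to L'$. Then
\[
\det(Ax+By)=\det A\cdot N_{E/\Q}(x-\theta y)=\pm[L':L]\,g/g_0.
\]
Since $g$ is primitive, the content is an integer.

\begin{proposition}\label{prop:dictionary}
This construction gives a bijection $E^\times\backslash\mathcal P_f\cong\Gamma\backslash V_f(\Z)$ which preserves stabilizers.
\end{proposition}

\begin{proof}
Let $(A,B)\in V_{\pm f}(\Z)$. The matrix $\xi=-A^{-1}B$ has characteristic polynomial $f(x,1)/f_0$. So $\xi=\iota\theta\iota^{-1}$ for a linear isomorphism $\iota:E\to\Q^n$, unique up to $E^\times$. Put $L=\iota^{-1}\Z^n$ and $L'=(A\iota)^{-1}\Z^n$. The integrality of $A$ and $B$ says that $L+\theta L\subset L'$, and $[L':L]=|f_0|$. Thus $V_f(\Z)\cup V_{-f}(\Z)$ is the set of based pairs modulo $E^\times$. Its $\GL_n(\Z)^2$-orbits are the $\Gamma$-orbits on $V_f(\Z)$, with the same stabilizers.
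\end{proof}

Let $\mathsf m_p(k)$ be the number of pairs of $\Z_p$-lattices in $E\otimes\Q_p$ with $\ell(L'/L)=k+\ord_pg_0$ and $\Mfo_pL=\Mfo_p$.

\begin{proposition}[Product formula]\label{prop:product}
We have $\Mass(f)=h_E\prod_p\mathsf m_p(\ord_pm)$. The same formula holds if the excess is prescribed on both sides.
\end{proposition}

\begin{proof}
Fix a fractional $\Mfo_E$-ideal $\mathfrak a$. The classes of pairs with $\Mfo_EL$ in the class of $\mathfrak a$ are the $\Mfo_E^\times$-orbits of pairs with $\Mfo_EL=\mathfrak a$, and the weight of a class is the size of its orbit. So these classes contribute the number of pairs with $\Mfo_EL=\mathfrak a$. A pair is determined by its completions, and for almost all $p$ the only local choice is $(\Mfo_p,\Mfo_p)$. Since $\mathfrak a$ is locally principal, this number is $\prod_p\mathsf m_p(\ord_pm)$. The excess is also computed locally.
\end{proof}

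\begin{strategy}
We find the generating series of $\mathsf m_p(k)$ in $k$. This gives the mass, and also the distribution of the excess. The excess and its real analogue measure the freedom left for $L'$ once $L$ is known. The counting theorems will follow when one of the two is large.
\end{strategy}

\section{Local notations and preliminaries}\label{sec:prelim}

In this section and the next we use the following notation.
\begin{itemize}
\item $F$ is a non-Archimedean local field of any characteristic, with ring of integers $\mfo$, uniformizer $\pi$ and residue field $\mathbb F_q$. Lengths are taken over $\mfo$.
\item $g\in\mfo[x,y]$ is a primitive form of degree $n\ge1$ with $g_0\ne0$ and $\disc g\ne0$. We put $E=F[\theta]=F[x]/g(x,1)$, with maximal order $\Mfo_E$.
\item The \emph{level} of a pair $(L,L')$ in $E$ is $\ell(L'/L)-\ord g_0\ge0$. The number of pairs of level $k$ with $\Mfo_EL=\Mfo_E$ is $\mathsf m(k)$, and
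\[
M_g(t)=\sum_{k\ge0}\mu_kt^k,\qquad\mu_k=q^{-(n-1)k}\,\mathsf m(k).
\]
\item $\Pi\subset E^\times$ is generated by one uniformizer of each field factor. Thus $\mathsf m(k)$ is also the number of $\Pi$-orbits of all pairs of level $k$.
\item $\bF_R$ is defined as in \eqref{eq:F}, with $\pi$ in place of $p$.
\item $q^{(d-1)k}\sigma_{d,k}$ is the number of lattices containing $\mfo^d$ with colength $k$. It is classical that
\begin{equation}\label{eq:sigma}
\sum_k\sigma_{d,k}t^k=1/(t;q^{-1})_d.
\end{equation}
\end{itemize}

\begin{lemma}\label{lem:glue}
If $g=g_1g_2$ with $g_1,g_2$ primitive, then $M_g=q^{\ord\Res(g_1,g_2)}M_{g_1}M_{g_2}$.
\end{lemma}

\begin{proof}
Write $E=E_1\times E_2$, $\theta=(\theta_1,\theta_2)$, $n_i=\deg g_i$ and $U=\Hom_F(E_2,E_1)$. A lattice $L$ is given by $L_1=L\cap E_1$, its projection $L_2$ to $E_2$, and a class $\phi\in U/\Hom(L_2,L_1)$. Describe $L'$ by $(L_1',L_2',\phi')$. Then $(L,L')$ is a pair if and only if both $(L_i,L_i')$ are pairs and
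\[
\phi-\phi'\in\Hom(L_2,L_1'),\qquad\theta_1\phi-\phi'\theta_2\in\Hom(L_2,L_1').
\]
The levels satisfy $k=k_1+k_2$. The number of solutions $(\phi,\phi')$ is the order of the cokernel of
\[
\Hom(L_2,L_1)\oplus\Hom(L_2',L_1')\to\Hom(L_2,L_1')^2,\qquad(\phi,\phi')\mapsto(\phi-\phi',\theta_1\phi-\phi'\theta_2).
\]
On $U^2$ this map has determinant $\pm\Res(g_1,g_2)/(g_{1,0}^{n_2}g_{2,0}^{n_1})$. As a sublattice of the target, the source has colength $n_2\ell(L_1'/L_1)+n_1\ell(L_2'/L_2)$. So the cokernel has length $\ord\Res(g_1,g_2)+n_2k_1+n_1k_2$. We now take $\Pi$-orbits and use
\[
n_2k_1+n_1k_2-(n-1)k=-(n_1-1)k_1-(n_2-1)k_2.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:reduce}
There are forms $g_i$, whose first and last coefficients are units, such that $M_g=\prod_iM_{g_i}$ and $\bF_{R_g}=\prod_i\bF_{R_{g_i}}$.
\end{lemma}

\begin{proof}
By Hensel's lemma $g=\prod g_i$, where the reductions of the $g_i$ are, up to scalars, powers of distinct irreducible forms. Their resultants are units. So $M_g=\prod M_{g_i}$ by Lemma \ref{lem:glue}. Also $R_g=\prod R_{g_i}$, so that $\bF_{R_g}=\prod\bF_{R_{g_i}}$.

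The reduction of $g_i$ has at most one zero in $\mathbb P^1(\mathbb F_q)$, which has at least three points. Hence a substitution in $\GL_2(\mfo)$ makes both extreme coefficients of $g_i$ units. It preserves $R_{g_i}$, and replaces $\theta$ by some $(a\theta+b)/(c\theta+d)$. It also preserves $M_{g_i}$, through the bijection $(L,L')\mapsto(L,(c\theta+d)^{-1}L')$.
\end{proof}

Let $G=\GL_n(F)$ and $\mathcal K=\GL_n(\mfo)$, with $\mathcal K$ of volume one. Let $\mathcal I\subset\mathcal K$ be the standard Iwahori subgroup, and let $\mathcal H$ be the algebra of compactly supported $\mathcal I$-bi-invariant functions on $G$. An element of $G$ is \emph{compact} if it lies in a compact subgroup. For $\xi\in M_n(F)$, put
\[
\Psi(\xi)=\sum\prod_jz_j^{\ell(I_j/I_{j-1})},
\]
summed over the chains of $\xi$-stable lattices $\pi\mfo^n=I_0\subset I_1\subset\cdots$ which end in $\mfo^n$. For $r\ge0$ and $\xi\in G$, put $\Psi_r(\xi)=\Psi(\pi^r\xi)$ if $\det\xi\in\mfo^\times$, and $\Psi_r(\xi)=0$ otherwise.

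Each coefficient of $\Psi_r$ is a finite sum of conjugates of an element of $\mathcal H$. For the coefficient of $z^\alpha$ in $\Psi_0$, this element is the indicator function of the standard parahoric subgroup $\mathcal K_\alpha\subset\mathcal K$. That coefficient is therefore the character of $\GL_n(\mathbb F_q)$ on the flags of type $\alpha$. It does not depend on the order of the parts of $\alpha$, so $\Psi_0$ is symmetric in the $z_j$.

\begin{lemma}\label{lem:homog}
Let $D$ be a conjugation-invariant distribution on $G$ which kills every function that vanishes on the compact elements. If $D(\Psi_0)=0$, then $D$ vanishes on $\mathcal H$.
\end{lemma}

\begin{proof}
The restriction of $D$ to $\mathcal H$ is a trace. Let $T_w$ be the normalized indicator function of $\mathcal Iw\mathcal I$.

The finite Hecke algebra, spanned by the $T_w$ with $w\in S_n$, is semisimple. On the idempotents of the groups $\mathcal K_\lambda$, for $\lambda\vdash n$, its irreducible characters take as values the Kostka numbers. These form an invertible matrix. Since $D$ kills these idempotents, it vanishes on the finite Hecke algebra. Every standard parahoric subgroup is conjugate into $\mathcal K$ by an element normalizing $\mathcal I$. Hence $D(T_w)=0$ whenever $w$ lies in a finite standard parabolic subgroup $W_J$ of the affine Weyl group $W_a$.

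If $w\notin W_a$, then the determinant is not a unit on $\mathcal Iw\mathcal I$, and $D(T_w)=0$. For $w\in W_a$ we use induction on the length $l(w)$, together with the following theorem of He and Nie \cite{HN}, stated in \cite[Theorem 2.3]{He}. By successive conjugations by simple reflections, none of which increases the length, $w$ can be brought to the form $ux$, where $u\in W_J$ with $W_J$ finite, $x$ normalizes $W_J$, and $l(x^j)=j\,l(x)$ for all $j\ge1$.

A step $w\mapsto w'=sws$ which preserves the length preserves $D(T_w)$. If a step lowers the length, then
\[
D(T_w)=D(T_{w'}T_s^2)=(q-1)D(T_{w's})+qD(T_{w'})=0
\]
by induction. So we may assume that $w=ux$ with $x\ne1$. The parahoric subgroup $P=\mathcal IW_J\mathcal I$ satisfies $P\cdot\mathcal Ix\mathcal I=\mathcal Ix\mathcal I\cdot P$. Hence $(\mathcal Iw\mathcal I)^j\subset P\cdot\mathcal Ix^j\mathcal I$, and these sets leave every compact set as $j\to\infty$. Thus $\mathcal Iw\mathcal I$ contains no compact element, and $D(T_w)=0$.
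\end{proof}

\section{Local theory: finite places}\label{sec:local}

\subsection{The formula in every degree}
Let $W_d$ be the value of $\Psi$ at the identity matrix of size $d$. It counts all flags in $\mathbb F_q^d$, so Euler's identity gives
\[
\sum_{d\ge0}\frac{W_d\,w^d}{(q;q)_d}=\prod_j\sum_{a\ge0}\frac{(z_jw)^a}{(q;q)_a}=\exp\sum_{d\ge1}\frac{\mathsf p_d\,w^d}{d(1-q^d)}.
\]
Hence the products $W_\lambda=\prod_iW_{\lambda_i}$, for $\lambda\vdash n$, form a basis of the symmetric functions of degree $n$. Comparison with \eqref{eq:P} shows that
\begin{equation}\label{eq:spW}
\spe_q(W_d)=1/(t;q^{-1})_d.
\end{equation}

\begin{theorem}\label{thm:local}
\begin{enumerate}
\item We have $M_g(t)=\spe_q(\bF_{R_g})$.
\item Suppose that $\theta\in\Mfo_E^\times$, and write $\bF_{\mfo[\theta]}=\sum_\lambda a_\lambda W_\lambda$. Then for $r\ge0$,
\[
\bF_{\mfo[\pi^r\theta]}=\sum_\lambda q^{r\,d(\lambda)}a_\lambda W_\lambda,\qquad d(\lambda)=\sum_{i<j}\lambda_i\lambda_j.
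\]
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{lem:reduce}, we may assume in (1) as well that $\theta\in\Mfo_E^\times$ and $R_g=\mfo[\theta]$. Identify $E$ with $F^n$, so that $\theta$ is a compact regular semisimple element of $G$. Let
\[
O_\theta(\phi)=\int_{\Pi\backslash G}\phi(h^{-1}\theta h)\,dh.
\]
Then $\bF_{\mfo[\pi^r\theta]}=O_\theta(\Psi_r)$.

Let $\tau_{n,k}$ be $q^{-(n-1)k/2}$ times the indicator function of the integral matrices whose determinant has valuation $k$. Put $\tau_{n,k}^\vee(h)=\tau_{n,k}(h^{-1})$ and $\Phi_k=\tau_{n,k}^\vee*\tau_{n,k}$. If $\det\xi$ is a unit, then $q^{(n-1)k}\Phi_k(\xi)$ counts the lattices $L'\supset\mfo^n+\xi\mfo^n$ with $\ell(L'/\mfo^n)=k$. Therefore $\mu_k=O_\theta(\Phi_k)$. In particular $\mu_k$ is finite.

Let $N_\lambda$ be the unipotent radical of the standard parabolic subgroup of type $\lambda$. It has dimension $d(\lambda)$, and we give $N_\lambda(\mfo)$ volume one. The Richardson orbital integral
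\[
D_\lambda(\phi)=\int_{\mathcal K}\int_{N_\lambda(F)}\phi(k^{-1}uk)\,du\,dk
\]
is conjugation-invariant and is supported on unipotent elements, which are compact. We evaluate it on $\Psi_r$ and on $\Phi_k$.

By Burnside's lemma, $D_\lambda(\Psi_0)$ is the generating function of the $N_\lambda(\mathbb F_q)$-orbits of flags in $\mathbb F_q^n$. Any flag is compatible with some splitting of the standard filtration of type $\lambda$, and $N_\lambda$ permutes the splittings transitively. So the orbits correspond to tuples of flags in the graded pieces, and $D_\lambda(\Psi_0)=W_\lambda$. The function $\Psi$ is unchanged by adding an integral scalar matrix. The substitution $u-1\mapsto\pi^r(u-1)$ then gives
\begin{equation}\label{eq:Dpsi}
D_\lambda(\Psi_r)=q^{r\,d(\lambda)}W_\lambda.
\end{equation}

The number $D_\lambda(\Phi_k)$ is the value at $1$ of the normalized constant term of $\Phi_k$ along $N_\lambda$. The constant term is an algebra homomorphism compatible with the Satake transform. The Satake transform of $\tau_{n,k}$ is the complete symmetric polynomial of degree $k$ \cite[Chapter V]{Mac}. Hence the constant term of $\tau_{n,k}$ is $\sum_{k_1+k_2+\cdots=k}\bigotimes_i\tau_{\lambda_i,k_i}$, and likewise for $\tau_{n,k}^\vee$. Moreover $(\tau_{d,a}^\vee*\tau_{d,b})(1)$ is $\sigma_{d,a}$ if $a=b$ and zero otherwise. By \eqref{eq:sigma} and \eqref{eq:spW},
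\begin{equation}\label{eq:Dphi}
\sum_kD_\lambda(\Phi_k)t^k=\prod_i\frac1{(t;q^{-1})_{\lambda_i}}=\spe_q(W_\lambda).
\end{equation}

The distribution $O_\theta-\sum a_\lambda D_\lambda$ kills $\Psi_0$. By Lemma \ref{lem:homog} it kills every $\Phi_k$ and every $\Psi_r$. Now (1) follows from \eqref{eq:Dphi}, and (2) from \eqref{eq:Dpsi}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mass}]
Combine Proposition \ref{prop:product} with Theorem \ref{thm:local}.(1).
\end{proof}

\begin{example}\label{ex:max}
Suppose that $R_g=\Mfo_E$. Let the field factors of $E$ have ramification indices $e_i$ and residue degrees $d_i$. Then $\bF_{R_g}=\prod_i\mathsf h_{e_i}(z_1^{d_i},z_2^{d_i},\dots)$, where $\mathsf h_e$ is the complete symmetric function. In particular, $M_g=\prod_iP_{d_i}(q;t)$ if $\disc g$ is a unit. With $u=q^{-1}$,
\[
P_1=\frac1{1-t},\qquad P_2=\frac{1+ut}{(1-t)^2(1-ut)},\qquad P_3=\frac{1+2(u+u^2)t+u^3t^2}{(1-t)^3(1-ut)(1-u^2t)}.
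\]
The last formula gives $\mathsf m(1)=3(q^2+q+1)$, as in the introduction.
\end{example}

\subsection{The cubic case}
Let $S(R)=\ell(\Mfo_E/R)$ be the Serre invariant of an order $R$.

\begin{corollary}\label{cor:cubic}
Let $n=3$ and $S=S(R_g)$. Then
\[
M_g(t)=\frac{a_1}{(1-t)^3}+\frac{a_2}{(1-t)^2(1-t/q)}+\frac{a_3}{(1-t)(1-t/q)(1-t/q^2)},
\]
with the following coefficients.
\begin{enumerate}
\item If $E$ is a field, then $(q-1)^2(q+1)\cdot(a_1,a_2,a_3)$ equals
\[
\begin{cases}
\bigl((q+1)(q^2+q+1)q^{3r},\,-3(q^2+q+1)q^{2r},\,3\bigr)&\text{if $E/F$ is unramified, }S=3r;\\
\bigl((q+1)q^{3r+2},\,-(2q+1)q^{2r+1},\,1\bigr)&\text{if $E/F$ is ramified, }S=3r;\\
\bigl((q+1)q^{3r+3},\,-(q+2)q^{2r+2},\,1\bigr)&\text{if $E/F$ is ramified, }S=3r+1.
\end{cases}
\]
No other case occurs.
\item Suppose that $g=g_1g_2$ with $\deg g_2=2$, and put $r=S(R_{g_2})$. Let $\epsilon$ be $1$, $0$ or $-1$ according as the algebra of $g_2$ is split, a ramified field or an unramified field. Then
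\[
(q-1)\cdot(a_1,a_2,a_3)=\bigl((q-\epsilon)q^S,\,-(1-\epsilon)q^{S-r},\,0\bigr).
\]
\end{enumerate}
\end{corollary}

\begin{proof}
(1) By the proof of Lemma \ref{lem:reduce}, $R_g$ is monogenic. So $R_g=\mfo[\pi^r\beta]$ with $\beta\in\Mfo_E\setminus(\mfo+\pi\Mfo_E)$. After adding a constant, we may assume that $\beta$ is a unit. Either $\mfo[\beta]=\Mfo_E$, or $E/F$ is ramified and $\mfo[\beta]=\mfo+\pi_E^2\Mfo_E$, where $\pi_E$ is a uniformizer of $E$. These are the three cases.

Record a symmetric function by its coefficients of $z_1^3$, $z_1^2z_2$ and $z_1z_2z_3$. Then
\[
W_1^3=(1,3,6),\quad W_2W_1=(1,q+2,3q+3),\quad W_3=\bigl(1,q^2+q+1,(q+1)(q^2+q+1)\bigr).
\]
In the first two cases $\bF_{\mfo[\beta]}$ is $(1,0,0)$ and $(1,1,1)$, by Example \ref{ex:max}. In the third case the ideals $I$ with $\Mfo_EI=\Mfo_E$ are $\Mfo_E$ and $q$ principal ideals. Up to a scalar matrix, $\beta$ acts on $\Mfo_E/\pi\Mfo_E$ as a nilpotent of rank one, which contributes $(1,q+1,2q+1)$. On each principal ideal it acts modulo $\pi$ as a regular nilpotent, which contributes $(1,1,1)$. So $\bF_{\mfo[\beta]}=(q+1,2q+1,3q+1)$. We expand these three vectors in the basis $W_1^3,W_2W_1,W_3$, for which $d(\lambda)=3,2,0$, and apply Theorem \ref{thm:local}.

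(2) For a maximal quadratic order, Example \ref{ex:max} gives
\[
(q-1)\bF=(q-\epsilon)W_1^2-(1-\epsilon)W_2.
\]
If $\epsilon\ne1$, then Theorem \ref{thm:local}.(2) multiplies the first term by $q^r$. If $\epsilon=1$, then Lemma \ref{lem:glue} gives the same value for $M_{g_2}$. Finally apply Lemma \ref{lem:glue} to $g_1g_2$, with $\ord\Res(g_1,g_2)=S-r$.
\end{proof}

\subsection{The distribution of the excess}
Let $n\ge2$. Let $q^{(n-1)k}\mu_k^\circ$ count the pairs of level $k$ with $\Mfo_EL=\Mfo_E$ and $L'=L+\theta L$. Since $L'$ may be any lattice containing $L+\theta L$,
\begin{equation}\label{eq:excess}
\mu_k=\sum_{j=0}^k\mu_{k-j}^\circ\,\sigma_{n,j},\qquad\sum_k\mu_k^\circ t^k=(t;q^{-1})_n\,M_g(t).
\end{equation}
We have $\sigma_{n,j}\ge1$. Also $\mu_0^\circ\ge1$, because $(\Mfo_E,\Mfo_E+\theta\Mfo_E)$ has level zero by Gauss's lemma. In particular, all masses are positive.

\begin{corollary}\label{cor:estimates}
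\begin{enumerate}
\item For fixed $F$, $g$ and $j$, we have $\mu_{k-j}^\circ/\mu_k\to0$ as $k\to\infty$.
\item If $\disc g$ is a unit and $q\ge4$, then uniformly in $k$,
\[
\mu_k=\binom{k+n-1}{n-1}\bigl(1+O_n(q^{-1})\bigr),\qquad\mu_k^\circ=\binom{k+n-2}{n-2}\bigl(1+O_n(q^{-1})\bigr).
\]
\end{enumerate}
\end{corollary}

\begin{proof}
(1) By \eqref{eq:spW}, the only possible pole of $M_g$ in $|t|<q$ is $t=1$. Hence $\mu_k^\circ$ is a polynomial in $k$ plus a term tending to zero. The claim follows from $\mu_k\ge\sum_{i\le k}\mu_i^\circ\ge1$.

(2) Put $u=q^{-1}$ and $w=q(1-t)z$ in \eqref{eq:P}. We obtain
\[
-\sum_{d\ge1}\frac{(1-t)^dP_d}{1-u^d}\frac{z^d}{d}=\log\Bigl(1+\sum_{d\ge1}\frac{(-1)^du^{d(d-1)/2}(1-t)^{d-1}}{(u;u)_d\,(ut;u)_{d-1}}z^d\Bigr).
\]
So $(1-t)^dP_d$ is a rational function of $(u,t)$ which is regular for $|u|\le1/4$, $|t|\le2$. It equals $1$ at $u=0$, where the right side is $\log(1-z)$. By Example \ref{ex:max}, $(1-t)^nM_g(t)=1+O_n(u)$ on $|t|\le2$. By Cauchy's estimate, the Taylor coefficients of the error have absolute sum $O_n(u)$. The first formula follows, since the binomial coefficient is nondecreasing in $k$. The second follows in the same way from \eqref{eq:excess}.
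\end{proof}

We return to the global notation.

\begin{corollary}\label{cor:excess}
Fix $g$ and $d\ge1$. The proportion of $\Mass(mg)$ carried by the pairs of excess $d$ tends to zero as $\Omega(m)\to\infty$. If $\Omega(m)$ is bounded, then $\fS(mg)$ is bounded.
\end{corollary}

\begin{proof}
By Proposition \ref{prop:product}, the proportion is the product over $p$ of the numbers $\mu_{k-j}^\circ\sigma_{n,j}/\mu_k\le1$, with $k=k_p=\ord_pm$ and $j=\ord_pd$. Outside a finite set of primes depending only on $g$ and $d$, Corollary \ref{cor:estimates}.(2) bounds a factor with $k\ge1$ by
\[
\frac{n-1}{k+n-1}\bigl(1+O_n(p^{-1})\bigr)\le\frac{n}{k+n}.
\]
So these primes together contribute at most $(1+\frac1n\sum k_p)^{-1}$. At each of the remaining primes, the factor tends to zero as $k_p\to\infty$, by Corollary \ref{cor:estimates}.(1). This proves the first claim. The second holds because $\fS(mg)$ is a constant times $\prod_p\mu_{k_p}$.
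\end{proof}

\section{Local theory: the real place}\label{sec:real}

This section is the real analogue of Lemma \ref{lem:glue} and Corollary \ref{cor:estimates}. All implied constants depend only on $n$.
\begin{itemize}
\item For a real matrix $Z$ of any shape, $\hgt(Z)=\det(1+ZZ^t)^{1/2}$.
\item $s_j=2\pi^{j/2}/\Gamma(j/2)$ is the volume of the unit sphere in $\R^j$, and $l_n=\prod_{j=2}^n(s_js_{j-1}/2)$.
\item Let $\chi\in\R[x]$ be monic and squarefree of degree $n$, with roots $\theta_i$. We put $\mathsf M(\chi)=\prod_i(1+|\theta_i|^2)^{1/2}$, and let $\omega_\chi$ be the Leray measure on the real matrices with characteristic polynomial $\chi$.
\item $\lambda_\chi$ is the image of $\hgt(\xi)^{1-n}\omega_\chi$ under $\xi\mapsto\log(\hgt(\xi)/\mathsf M(\chi))$.
\item A measure on $[0,\infty)$ has \emph{type} $(j,a)$, where $j\ge1$, if $[0,X]$ has mass $aX^j/j!+O(1+X^{j-1})$ for all $X\ge0$. By partial integration, the convolution of measures of types $(i,a)$ and $(j,b)$ has type $(i+j,ab)$.
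\end{itemize}

\begin{lemma}\label{lem:real}
For $n\ge2$, the measure $\lambda_\chi$ is supported on $[0,\infty)$ and has type $(n-1,l_n)$.
\end{lemma}

\begin{proof}
For $n=1$ the measure is the unit mass at $0$. Let $\chi$ be quadratic with a non-real root $\theta$, and write
\[
\xi=\operatorname{Re}\theta+\begin{pmatrix}a_1&a_2+a_3\\a_2-a_3&-a_1\end{pmatrix},\qquad a_3^2-a_1^2-a_2^2=(\operatorname{Im}\theta)^2.
\]
Then $\omega_\chi$ projects to $2\pi\,da_3$ on $|a_3|\ge|\operatorname{Im}\theta|$, and $\hgt(\xi)^2=4a_3^2+|1+\theta^2|^2$. Hence $\lambda_\chi=2\pi(1-\tau^2e^{-2w})^{-1/2}dw$ on $w\ge0$, where $\tau=|1+\theta^2|/(1+|\theta|^2)\le1$. This has type $(1,2\pi)=(1,l_2)$, uniformly in $\tau$.

In all other cases write $\chi=\chi_1\chi_2$, with degrees $n_1,n_2\ge1$ and $\chi_1$ irreducible. A matrix $\xi$ is orthogonally conjugate to $\left(\begin{smallmatrix}\xi_1&Q\\0&\xi_2\end{smallmatrix}\right)$, where $\xi_i$ has characteristic polynomial $\chi_i$. Both this decomposition and the multiplication of polynomials have Jacobian $|\Res(\chi_1,\chi_2)|$. So on $\mathrm O(n)$-invariant functions $\omega_\chi=C\,\omega_{\chi_1}\omega_{\chi_2}\,dQ$, where $C$ is the volume of the Grassmannian. Thus $C=s_n/2$ if $n_1=1$, and $C=s_ns_{n-1}/4\pi$ if $n_1=2$.

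Substitute $Q=(1+\xi_1\xi_1^t)^{1/2}Z(1+\xi_2^t\xi_2)^{1/2}$. The Schur complement formula gives
\[
\hgt(\xi)=\hgt(\xi_1)\hgt(\xi_2)\hgt(Z),\qquad dQ=\hgt(\xi_1)^{n_2}\hgt(\xi_2)^{n_1}dZ.
\]
Therefore $\lambda_\chi=C\,\lambda_{\chi_1}*\lambda_{\chi_2}*\lambda'$, where $\lambda'$ is the image of $\hgt(Z)^{1-n}dZ$ under $\log\hgt$.

If $n_1=1$, polar coordinates show that $\lambda'$ has type $(1,s_{n-1})$. If $n_1=2$, write the rows of $Z$ as $b_1$ and $b_2(1+b_1^tb_1)^{1/2}$, with $b_i\in\R^{n-2}$. Then $\hgt(Z)=\hgt(b_1)\hgt(b_2)$, and
\[
\hgt(Z)^{1-n}dZ=\hgt(b_1)^{2-n}db_1\cdot\hgt(b_2)^{1-n}db_2.
\]
The first factor gives a measure of type $(1,s_{n-2})$. The second has total mass $s_{n-1}/2$, and $\log\hgt(b_2)$ is integrable for it. So $\lambda'$ has type $(1,s_{n-1}s_{n-2}/2)$. In both cases the constants multiply to $l_n$, and induction finishes the proof.
\end{proof}

Let $H=\{h\in\GL_n(\R):|\det h|=1\}$, with the Haar measure $dh=dA/d\det A$. We use two standard facts \cite{DRS}. The volume of $H/\GL_n(\Z)$ is $\zeta(2)\cdots\zeta(n)$. In each component of $H$, the ball $\|h\|\le b$ has volume $\beta(b)b^{n^2-n}$, where
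\begin{equation}\label{eq:ball}
\beta(b)\longrightarrow\beta_\infty=\frac{\pi^{n^2/2}}{\bigl(\frac{n^2-n}2\bigr)!\,\Gamma(n/2)}\qquad(b\to\infty).
\end{equation}
The function $\beta$ is bounded and vanishes for $b\le1$.

Put $\chi=f(x,1)/f_0$ and $\mathcal V_f=V_f(\R)\cup V_{-f}(\R)$, and write $\omega_f$ for the Leray measure on both pieces. We give a box $v=(A,B)\in\mathcal V_f$ the coordinates $(\xi,h)$, with $h\in H$, defined by
\begin{equation}\label{eq:coords}
\xi=-A^{-1}B,\qquad A=(|f_0|\hgt\xi)^{1/n}\,h\,(1+\xi\xi^t)^{-1/2}.
\end{equation}
The substitution $B=-A\xi$ has Jacobian $|f_0|^n$. So does the passage from $f_0$ and the coefficients of $\chi$ to the coefficients of $f$. Consequently
\begin{equation}\label{eq:leray}
\omega_f=|f_0|^{n-1}\,\omega_\chi\,dh,\qquad\|v\|\le T\iff\|h\|\le b_T(\xi):=T(|f_0|\hgt\xi)^{-1/n}.
\end{equation}
The radius $b_T(\xi)$ is the real analogue of the excess.

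\begin{proposition}\label{prop:volume}
As $T^n/\|f\|\to\infty$, uniformly in $f$,
\[
\omega_f\{v\in V_f(\R):\|v\|\le T\}\sim c_nT^{n^2-n}\bigl(\log(T^n/\|f\|)\bigr)^{n-1}.
\]
For each fixed $b$, the proportion of this volume on which $b_T(\xi)\le b$ tends to zero.
\end{proposition}

\begin{proof}
We have $|f_0|\mathsf M(\chi)\asymp\|f\|$, by Mahler's inequalities. Put $X=\log\bigl(T^n/(|f_0|\mathsf M(\chi))\bigr)$. By \eqref{eq:leray}, the volume is
\[
T^{n^2-n}\int_0^X\beta\bigl(e^{(X-w)/n}\bigr)\,d\lambda_\chi(w).
\]
By Lemma \ref{lem:real}, the range $w\ge X-n\log b$ contributes $O_b(X^{n-2})$ to the integral. By \eqref{eq:ball} and the same lemma, the whole integral is asymptotic to $\beta_\infty l_nX^{n-1}/(n-1)!=c_nX^{n-1}$.
\end{proof}

\section{Global theory: non-escape of mass}\label{sec:escape}

In this section $E$ is $c$-admissible, and implied constants depend only on $n$ and $c$.
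\begin{itemize}
\item $Y=H/\GL_n(\Z)$ is the space of lattices in $\R^n$ up to scaling, with invariant probability measure $m_Y$.
\item $Y_\varepsilon$ is the set of lattices which, when scaled to covolume one, contain a nonzero vector of length less than $\varepsilon$. Its complement is compact by Mahler's criterion.
\item $da$ is the measure on $E_\R=E\otimes\R$ for which $\Mfo_E$ has covolume $D_E^{1/2}$.
\item $\T=E_\R^\times/\R_{>0}$ is identified with $\{|Na|=1\}$ and given the measure $dt=da/d|Na|$. By the class number formula,
\begin{equation}\label{eq:cnf}
h_E\operatorname{vol}(\T/\Mfo_E^\times)=\kappa_ED_E^{1/2}.
\end{equation}
\item Let $L\subset E$ be a lattice and $\iota:E_\R\to\R^n$ a linear isomorphism. The \emph{packet measure} $\nu_{L,\iota}$ on $Y$ is the image of the Haar probability measure of $\mathbb A_E^\times/E^\times\R_{>0}$ under $a\mapsto\iota(a_\infty a_{\rm fin}^{-1}L)$.
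\end{itemize}

\begin{lemma}\label{lem:ideals}
For an integer $N\ge1$, let $I_N(y)$ be the number of integral ideals prime to $N$ of norm at most $y$. Put $\kappa_N=\kappa_E\prod_{\mathfrak p\mid N}(1-\mathrm N\mathfrak p^{-1})$ and $y_0=(D_EN)^{1/2}$. Then for all $y>0$,
\[
I_N(y)\ll\kappa_N\,y\,\bigl(1+(y_0/y)^{1/2n}\bigr).
\]
\end{lemma}

\begin{proof}
Following Stark \cite{Stark}, we first show that
\begin{equation}\label{eq:stark}
\eta\,\zeta_E(1+\eta)\ll\kappa_E\qquad(0<\eta\le1/\log D_E).
\end{equation}
Let $\Xi(s)$ be $s(s-1)$ times the completed zeta function of $E$. For real $s\ge1$ we have $(\Xi'/\Xi)(s)=\sum_\rho\operatorname{Re}(s-\rho)^{-1}$. At $s_0=1+1/\log D_E$ this is $\ll\log D_E$, because $\zeta_E'/\zeta_E$ is negative there. For $1\le s\le s_0$, admissibility gives $|s-\rho|\ge c/\log D_E$, and so $|s_0-\rho|\ll|s-\rho|$. Thus each term of the sum at $s$ is $\ll$ the corresponding term at $s_0$. Integration gives $\Xi(1+\eta)\ll\Xi(1)$, which implies \eqref{eq:stark}.

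We may assume that $y\ge1$. Take $\eta=1/\log(D_ENy)$. The number of ideals prime to $N$ of a given norm is multiplicative and is bounded by the $n$-fold divisor function. For any such function $r$ one has
\[
\sum_{k\le y}r(k)\ll\frac{y}{\log2y}\sum_{k\le y}\frac{r(k)}k
\]
by \cite[Theorem 01]{HT}. Since $y^\eta\le e$, it follows that
\[
I_N(y)\ll\frac{y}{\log2y}\,\zeta_E(1+\eta)\prod_{\mathfrak p\mid N}(1-\mathrm N\mathfrak p^{-1-\eta}).
\]
The logarithmic derivative of the product with respect to $\eta$ is at most $n\log N$, so replacing $\eta$ by $0$ in it costs a bounded factor. By \eqref{eq:stark}, $I_N(y)\ll\kappa_Ny\log(y_0^2y)/\log2y$. Finally, $\log(y_0^2y)=3\log y+2\log(y_0/y)$.
\end{proof}

\begin{proposition}\label{prop:escape}
For all $L$ and $\iota$, and for $0<\varepsilon\le1$, we have $\nu_{L,\iota}(Y_\varepsilon)\ll\varepsilon^{n-1/2}$.
\end{proposition}

\begin{proof}
After translating by an idele, we may assume that $\Mfo_EL=\Mfo_E$. Put $N=[\Mfo_E:L]$, and scale $\iota$ so that $\iota L$ has covolume one. The lattice attached to an idele $a$ then has covolume $|a|$. Let $\mathcal B=\{a\in E_\R:\|\iota a\|\le2\varepsilon\}$, and let $\phi$ be the indicator function of $\mathcal B\times\prod_pL_p$. If $1\le|a|\le2$ and the lattice of $a$ lies in $Y_\varepsilon$, then $\sum_{\alpha\in E^\times}\phi(\alpha a)\ge1$. Unfolding and \eqref{eq:cnf} give
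\[
\nu_{L,\iota}(Y_\varepsilon)\ll\frac1{\kappa_ED_E^{1/2}}\int_{|a|\ge1}\phi(a)\,\frac{da_\infty}{|a_\infty|}\prod_pd^\times a_p,
\]
where each $\Mfo_p^\times$ has volume one. We integrate over the components prime to $N$. At $p\mid N$ we pass to the additive measure for which $\Mfo_p$ has volume one. The right side becomes
\[
D_E^{-1/2}\int_{\mathcal C}\frac{I_N(|a|)}{\kappa_N|a|}\,da,\qquad\mathcal C=\mathcal B\times\prod_{p\mid N}L_p.
\]
The volume of $\mathcal C$ is $\asymp D_E^{1/2}\varepsilon^n$. Write $\mathbb E$ for the average over $\mathcal C$. By Lemma \ref{lem:ideals},
\begin{equation}\label{eq:esc}
\nu_{L,\iota}(Y_\varepsilon)\ll\varepsilon^n\bigl(1+y_0^{1/2n}\,\mathbb E|a|^{-1/2n}\bigr).
\end{equation}

The last average is a product of local averages. At each place the norm is a product over $n$ embeddings $\sigma$, and we apply H\"older's inequality to this product.

Let $p\mid N$. Since $\Mfo_pL_p=\Mfo_p$, some element of $L_p$ has $|\sigma a|_p=1$. Hence the subgroup $\{a\in L_p:|\sigma a|_p\le\delta\}$ has index at least $1/\delta$. So $|\sigma a|_p^{-1/2}$ has average at most $2$, and the local average at $p$ is at most $2$.

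At infinity, the linear forms $\sigma\iota^{-1}$ have determinant of absolute value $D_E^{1/2}N$. By Hadamard's inequality, $\prod_\sigma\|\sigma\iota^{-1}\|\ge D_E^{1/2}N$. The average of $|\sigma a|^{-1/2}$ over $\mathcal B$ is $\ll(\varepsilon\|\sigma\iota^{-1}\|)^{-1/2}$. So the local average is $\ll\varepsilon^{-1/2}(D_E^{1/2}N)^{-1/2n}$. Altogether,
\[
y_0^{1/2n}\,\mathbb E|a|^{-1/2n}\ll\varepsilon^{-1/2}N^{-1/4n}\prod_{p\mid N}2\ll\varepsilon^{-1/2}.
\]
We insert this in \eqref{eq:esc}.
\end{proof}

\section{Application to counting boxes}\label{sec:count}

\subsection{Unfolding}
Let $\mathcal Z_f$ be the quotient of $\T\times\mathcal P_f$ by the action $(t,L,L')\mapsto(t\alpha^{-1},\alpha L,\alpha L')$ of $E^\times$. The product of $dt$ and the counting measure gives it total mass $\Mass(f)\kappa_ED_E^{1/2}/h_E$, by Proposition \ref{prop:dictionary} and \eqref{eq:cnf}. We rescale it to a probability space. The idele class group acts on $\mathcal Z_f$ and preserves this measure. Hence, for any $\iota$, the laws of $\iota tL'$ and of $\iota t(L+\theta L)$ are averages of packet measures.

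For $v=(A,B)\in\mathcal V_f$, choose $\iota$ with $-A^{-1}B=\iota\theta\iota^{-1}$. Let $\nu_v$ be the law of
\[
(\iota tL,\ A\iota tL')\in Y\times Y,\qquad(t,L,L')\in\mathcal Z_f.
\]
It does not depend on the choice of $\iota$. For a function $\varphi\ge0$ on $\mathcal V_f$ with $0<\int\varphi\,d\omega_f<\infty$, let $\nu_\varphi$ be the average of $\nu_v$ with respect to $\varphi\,\omega_f$. It is a probability measure.

\begin{lemma}\label{lem:unfold}
For $\psi\in C_c(Y\times Y)$,
\[
\int_{Y\times Y}\psi(\gamma)\sum_{v\in V_{\pm f}(\Z)}\varphi(\gamma v)\,dm_Y^2(\gamma)=\fS(f)\,\nu_\varphi(\psi)\int\varphi\,d\omega_f.
\]
\end{lemma}

\begin{proof}
The group $H\times H$ acts transitively on $\mathcal V_f$, with stabilizers isomorphic to $\T$. At $a=\theta$, the conjugation map $(h,a)\mapsto hah^{-1}$ has Jacobian $|\disc\chi|$. The map from $a\in E_\R$ to its characteristic polynomial has Jacobian $|\disc\chi|^{1/2}$. So $\omega_\chi=|\disc\chi|^{1/2}dh/dt$. By \eqref{eq:leray},
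\[
\omega_f=|\disc f|^{1/2}\,dh\,dh'/dt,\qquad|\disc f|^{1/2}=D_E^{1/2}[\Mfo_E:R_f].
\]
Now split the sum into $\GL_n(\Z)^2$-orbits and unfold. The orbit of $v$ contributes
\[
\frac1{\zeta(2)^2\cdots\zeta(n)^2}\int_{H^2/\T}\varphi(\gamma v)\int_{\T/\Gamma_v}\psi(\gamma t)\,dt\,d\gamma.
\]
By Proposition \ref{prop:dictionary}, the inner integrals belonging to a given point of $\mathcal V_f$ add up to the integral over $\mathcal Z_f$, before rescaling. Collecting the constants gives $\fS(f)$.
\end{proof}

\subsection{Separation of the two lattices}
For $\psi\in C_c(Y)$ and $\Lambda\in Y$, let $\mathsf T_d\psi(\Lambda)$ be the average of $\psi$ over the lattices containing $\Lambda$ with index $d$. Let $\mathsf B_b\psi(\Lambda)$ be the average of $\psi(h\Lambda)$ over $\{h\in H:\|h\|\le b\}$. The following facts are known.

\begin{lemma}\label{lem:known}
As $d\to\infty$ and $b\to\infty$, both $\mathsf T_d\psi$ and $\mathsf B_b\psi$ tend to $m_Y(\psi)$, uniformly on compact sets.
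\end{lemma}

\begin{proof}
The Hecke operator of a double coset tends pointwise to $m_Y$ as its degree tends to infinity \cite{COU,EO}. Up to scalars, only finitely many double cosets have bounded degree, while there are at least $d^{n-1}$ lattices of index $d$. This gives pointwise convergence of $\mathsf T_d\psi$. These functions are equicontinuous, because $\mathsf T_d$ commutes with $H$.

By the Howe--Moore theorem, $\mathsf B_b\psi\to m_Y(\psi)$ weakly in $L^2(Y)$. If $\gamma$ is close enough to $1$, then the right translate by $\gamma$ of the ball of radius $b$ lies between the balls of radii $(1\pm\eta)b$. By \eqref{eq:ball}, $|\mathsf B_b\psi(\gamma\Lambda)-\mathsf B_b\psi(\Lambda)|\ll_\psi\eta$ for large $b$. So the convergence is locally uniform; compare \cite{EM}.
\end{proof}

\begin{proposition}\label{prop:equi}
The measures $\nu_{\varphi_i}$ converge weakly to $m_Y^2$ in each of the following cases.
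\begin{enumerate}
\item The fields of the forms $f_i$ are $c$-admissible, $T_i^n/\|f_i\|\to\infty$, and $\varphi_i$ is the indicator function of $\|v\|\le T_i$ on $\mathcal V_{f_i}$.
\item We have $f_i=m_ig$ with $g$ fixed and $\Omega(m_i)\to\infty$, and $\varphi_i(v)=\varphi(m_i^{-1/n}v)$ for a fixed nonzero $\varphi\ge0$ in $C_c(\mathcal V_g)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\psi$ be bounded and continuous on $Y$, and let $\psi'\in C_c(Y)$. We claim that
\begin{equation}\label{eq:indep}
\nu_{\varphi_i}(\psi\otimes\psi')-\nu_{\varphi_i}(\psi\otimes1)\,m_Y(\psi')\longrightarrow0.
\end{equation}
Write $\mathbb E$ for the average over $v$ and $(t,L,L')$.

\textbf{Case (1).} Use the coordinates \eqref{eq:coords}, and fix $\xi$ and $(t,L,L')$. The first lattice $\iota tL$ is then fixed. The second is $h\Lambda$, where $\Lambda=(1+\xi\xi^t)^{-1/2}\iota tL'$ and $h$ is uniform in the ball of radius $b=b_{T_i}(\xi)$. Hence
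\[
\nu_{\varphi_i}(\psi\otimes\psi')=\mathbb E\bigl[\psi(\iota tL)\,\mathsf B_b\psi'(\Lambda)\bigr].
\]
By Proposition \ref{prop:volume}, $b\to\infty$ in probability.

\textbf{Case (2).} Fix $v$, $t$ and $L$. This determines the excess $d$, and $L'$ is uniform among all lattices containing $L+\theta L$ with index $d$. With $\Lambda=A\iota t(L+\theta L)$, we get
\[
\nu_{\varphi_i}(\psi\otimes\psi')=\mathbb E\bigl[\psi(\iota tL)\,\mathsf T_d\psi'(\Lambda)\bigr].
\]
By Corollary \ref{cor:excess}, $d\to\infty$ in probability.

In both cases the law of $\Lambda$ is an average of packet measures. By Proposition \ref{prop:escape}, $\Lambda$ lies in the compact set $Y\setminus Y_\varepsilon$ except with probability $O(\varepsilon^{n-1/2})$, uniformly in $i$. So Lemma \ref{lem:known} proves \eqref{eq:indep}.

Taking $\psi=1$ shows that the second marginal of $\nu_{\varphi_i}$ tends to $m_Y$. Transposition of both matrices preserves $V_{\pm f}(\Z)$ and the hypotheses on $\varphi_i$. It intertwines the action of $(h,h')$ with that of $(h'^{-t},h^{-t})$. By Lemma \ref{lem:unfold}, transposing $\varphi_i$ therefore interchanges the two factors of $\nu_{\varphi_i}$ and replaces each lattice by its dual. Hence the first marginal also tends to $m_Y$. Now \eqref{eq:indep} gives $\nu_{\varphi_i}(\psi\otimes\psi')\to m_Y(\psi)m_Y(\psi')$.
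\end{proof}

\subsection{Proofs of the counting theorems}
Let $U$ be a small compact symmetric neighbourhood of the identity in $H\times H$. Choose a continuous $\psi\ge0$ with $m_Y^2(\psi)=1$, supported in the image of $U$ in $Y\times Y$.

\begin{proof}[Proof of Theorem \ref{thm:count}]
It suffices to treat an arbitrary sequence $(f_i,T_i)$ as in Proposition \ref{prop:equi}.(1). Given $\eta>0$, take $U$ so small that its elements change the norm of any box by a factor at most $1+\eta$. Let $\varphi_i^\pm$ be the indicator function of $\|v\|\le(1+\eta)^{\pm1}T_i$. Changing the sign of one row identifies $V_f(\Z)$ with $V_{-f}(\Z)$ and preserves norms. So for $\gamma\in U$,
\[
\sum_{v\in V_{\pm f_i}(\Z)}\varphi_i^-(\gamma v)\le2N_{f_i}(T_i)\le\sum_{v\in V_{\pm f_i}(\Z)}\varphi_i^+(\gamma v).
\]
Integrate against $\psi$. By Lemma \ref{lem:unfold} and Proposition \ref{prop:equi}, the outer terms become $(1+o(1))\fS(f_i)\int\varphi_i^\pm\,d\omega_{f_i}$. By Proposition \ref{prop:volume}, these are asymptotic to $2(1+\eta)^{\pm(n^2-n)}$ times the asserted main term. Finally let $\eta\to0$.
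\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:linnik}]
Suppose that $\Omega(m_i)\to\infty$. We may assume that $\varphi\ge0$ and $\varphi\ne0$. Let $\varphi^+(v)$ and $\varphi^-(v)$ be the maximum and the minimum of $\varphi$ on $Uv$. The rescaling $v\mapsto m^{-1/n}v$ carries $\omega_{mg}$ to $m^{n-1}\omega_g$. We repeat the preceding argument, using Proposition \ref{prop:equi}.(2). It shows that all limit points of the left side of \eqref{eq:linnik} lie between $\int\varphi^-d\omega_g$ and $\int\varphi^+d\omega_g$. Shrinking $U$ gives \eqref{eq:linnik}.

Conversely, suppose that $\Omega(m_i)$ is bounded along a subsequence. Then $\fS(m_ig)$ is bounded there, by Corollary \ref{cor:excess}. Fix $(A_0,B_0)\in V_g(\Z)$, which exists since the mass is positive. By Lemma \ref{lem:known} and duality, for large $m$ at least half of the sublattices of index $m$ in $\Z^n$ lie in a fixed compact subset of $Y$. Hence there are $\gg m^{n-1}$ integral matrices $C$ with $\det C=m$ and $\|C\|\le C_0m^{1/n}$, where $C_0$ is a constant. The boxes $(CA_0,CB_0)$ are distinct points of $V_{mg}(\Z)$. After rescaling, they lie in
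\[
\{(hA_0,hB_0):h\in\SL_n(\R),\ \|h\|\le C_0\}.
\]
This set is compact and $\omega_g$-null, since $\xi$ is constant on it. Choose $\varphi\ge0$ equal to $1$ on it, with $\int\varphi\,d\omega_g$ arbitrarily small. Along the subsequence, the left side of \eqref{eq:linnik} stays above a positive constant which does not depend on $\varphi$. So \eqref{eq:linnik} fails.
\end{proof}

\end{document}
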